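\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Hscr{\mathscr{H}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Xscr{\mathscr{X}}
\newcommand\wt{\widetilde}
\newcommand\hra{\hookrightarrow}

\begin{document}

\begin{center}
{\bf\LARGE Holomorphic Legendrian curves\\[1mm] with an almost proper component}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
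We give a short proof of the theorem of Alarc\'on, Forstneri\v c, and L\'opez that a Legendrian curve in $\C^{2n+1}$, defined on a Runge admissible subset of an open Riemann surface, can be approximated by holomorphic Legendrian embeddings of the whole surface which project properly to a prescribed coordinate plane. One component is made almost proper at the outset and is never changed again. The proof uses only the classical approximation and interpolation theorems for functions, linear algebra, and Baire's theorem. We also give a short proof of their second theorem, on complete Legendrian curves with Jordan boundaries.

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm} Riemann surface, Legendrian curve, almost proper function.

\smallskip
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 53D10, 32E30, 32H02.}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

Let $n\ge1$, and let $(x_1,y_1,\ldots,x_n,y_n,z)$ be the coordinates of $\C^{2n+1}$. The standard contact structure of this space is the kernel of the form
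\[
	\eta=dz+\sum_{j=1}^n x_j\,dy_j .
\]
A holomorphic map $f$ from a Riemann surface to $\C^{2n+1}$ is a {\em Legendrian curve} if $f^*\eta=0$. This equation also makes sense for $\Cscr^1$ maps on {\em admissible sets}, which are built from compact domains and arcs, and it then defines {\em generalized Legendrian curves} (see Subsection \ref{ss:RS}).

Our purpose is to give a simple proof of the main theorem of Alarc\'on, Forstneri\v c, and L\'opez \cite[Theorems 1.1 and 5.1]{AFL}.

\begin{theorem}[Approximation by proper Legendrian embeddings]\label{th:main}
Let $S$ be a Runge admissible set in an open Riemann surface $R$, and let $\sigma,\varsigma\in\{1,\ldots,2n+1\}$ be distinct. Every generalized Legendrian curve $f\colon S\to\C^{2n+1}$ is a $\Cscr^1(S)$-limit of holomorphic Legendrian embeddings $F=(F_1,\ldots,F_{2n+1})\colon R\hra\C^{2n+1}$ for which $(F_\sigma,F_\varsigma)\colon R\to\C^2$ is proper.
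\end{theorem}

In particular, $S$ may be any smoothly bounded compact Runge domain. The Runge hypothesis is tacit in \cite[Theorem 5.1]{AFL}; the curve $(1/\zeta,0,\ldots,0)$ on the unit circle in $\C$ shows that it is needed. We prove slightly more: if $\sigma\le 2n$, then a single embedding works for all $\varsigma\ne\sigma$ (Theorem \ref{th:proper}).

The proof in \cite{AFL} has three parts. A Mergelyan lemma is proved with period dominating sprays, and a separate nonlinear construction is used when $z$ must be kept fixed. Double points are removed by further sprays and transversality. Properness is obtained by cutting boundary annuli into arcs and discs and enlarging the two chosen components in turn, which leads to five cases, inside an induction over the topology of $R$. Later refinements, due to Alarc\'on \cite{Alarcon}, Svetina \cite{Svetina}, and Hidalgo \cite{Hidalgo}, build on this scheme. We replace it by three observations.
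\begin{enumerate}[\rm (1)]
\item The periods of $\sum x_jdy_j$ are affine in each function separately. Approximating one function at a time, we can preserve them exactly, with no nondegeneracy condition. In the same step $y_1$ becomes an almost proper function $u$ on all of $R$ (Lemma \ref{lem:Mergelyan}).
\item Once $y_1=u$ is fixed, the contact equation is solved for $x_1$ by dividing by $du$. Periods do not occur again, and general position becomes a linear problem (Lemmas \ref{lem:Runge} and \ref{lem:position}).
\item The set where $u$ fails to be large splits into disjoint compact pieces. On each piece, a contact translation fixing $y_1$ makes all the other components large (Section \ref{sec:proper}).
\end{enumerate}
At least one of the two prescribed coordinates differs from $z$, so by symmetry it can play the role of $y_1$. Hence $z$ never has to be kept fixed.

Several ingredients have earlier sources. Almost proper maps, their construction from high powers, and their completion to proper maps are due to Bishop \cite{Bishop}. Approximation under finitely many linear constraints is a classical device going back to Walsh; see \cite{Deutsch}. Solving the contact equation by division underlies Bryant's formula \cite{Bryant}. Alarc\'on, Forstneri\v c, and L\'arusson \cite[Section 3]{AFLar} combined that formula with jet interpolation to prove a Runge theorem in $\mathbb{CP}^3$, and Lemma \ref{lem:Runge} is an affine version of their argument. Forstneri\v c and L\'arusson \cite{FL} obtained proper Legendrian embeddings by lifting plane curves to the projectivised cotangent bundle, where the quotient is allowed to have poles.

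The last section, which is not needed for Theorem \ref{th:main}, treats the other principal result of Alarc\'on, Forstneri\v c, and L\'opez \cite[Theorem 1.2]{AFL}.

\begin{theorem}[Complete curves with Jordan boundaries]\label{th:Jordan}
Let $M$ be a compact bordered Riemann surface. Every Legendrian curve $M\to\C^{2n+1}$ of class $\Ascr^1(M)$ is a uniform limit of continuous injective maps $M\to\C^{2n+1}$ that restrict to complete holomorphic Legendrian embeddings of $\mathring M=M\setminus bM$.
\end{theorem}

The original proof uses Riemann--Hilbert problems, gluing of sprays, and exposing of boundary points. We instead construct a polynomial Legendrian disc that is small in $\C^3$ but intrinsically large, and carry it to $M$ by a high power of an Ahlfors function. The disc comes from a variant of the Rudin--Shapiro recursion \cite{Rudin}. Gaining length by orthogonal perturbations is Nadirashvili's idea \cite{Nadirashvili}, and a related recursion for pairs of holomorphic functions on the disc appears in \cite[proof of Theorem 15]{Calabi}. High powers are also used in \cite[Lemma 3.2]{AFL} to make the error in the contact equation small.

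\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphisms preserving the contact form}\label{ss:eta}
The form $\eta$ is invariant under permutations of the pairs $(x_j,y_j)$. It is also invariant under the mutually inverse maps
\begin{equation}\label{eq:Psi}
\begin{aligned}
	\Psi&\colon (x_1,y_1,z)\mapsto(-y_1,x_1,z+x_1y_1),\\
	\Psi^{-1}&\colon (x_1,y_1,z)\mapsto(y_1,-x_1,z+x_1y_1),
\end{aligned}
\end{equation}
which fix the remaining coordinates. Finally, it is invariant under the maps $T_t$ $(t>0)$ that fix $y_1$ and act by
\[
	x_j\mapsto x_j+t\ \ (j\ge1),\qquad y_j\mapsto y_j+t\ \ (j\ge2),\qquad
	z\mapsto z+t^2-t\sum_{j=1}^n y_j .
\]
Consider the finite family of functions $\Hscr=\{x_1,\ldots,x_n,\ y_2,\ldots,y_n,\ z,\ z+x_1y_1\}$. For every $h\in\Hscr$ we have
\begin{equation}\label{eq:Tt}
	|h\circ T_t|\to\infty\quad\text{uniformly on compact sets as $t\to\infty$.}
\end{equation}

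\subsection{Riemann surfaces and approximation of functions}\label{ss:RS}
Riemann surfaces are assumed connected. For an open Riemann surface $R$, we denote by $\Oscr(R)$ the Fr\'echet space of its holomorphic functions, and by $\|\cdot\|_K$ the supremum norm on $K\subset R$. A compact set $K$ is {\em Runge} if no component of $R\setminus K$ is relatively compact. Equivalently, for each $p\notin K$ there is $h\in\Oscr(R)$ with $|h(p)|>\|h\|_K$. Thus finite sets are Runge, and so is $K\cap\{|u|\le c\}$ when $K$ is Runge and $u\in\Oscr(R)$. Every Runge compact set has a basis of Runge compact neighborhoods, and $R$ is exhausted by smoothly bounded compact Runge domains.

An {\em admissible set} has the form $S=K\cup\Gamma$. Here $K$ is a finite disjoint union of smoothly bounded compact domains, and $\Gamma$ is a finite disjoint union of smooth compact arcs and closed curves, which may meet $K$ only at their endpoints and transversely to $bK$. The space $\Ascr^1(S)$ consists of the $\Cscr^1$ functions on $S$ that are holomorphic on $\mathring K$. It carries the $\Cscr^1(S)$-norm, with derivatives on $\Gamma$ taken along $\Gamma$. A {\em generalized Legendrian curve} is a map $f\in\Ascr^1(S)^{2n+1}$ with $f^*\eta=0$ on $K$ and along $\Gamma$.

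We use two classical theorems about functions.
\begin{enumerate}
\item[(M)] {\em If $S$ is a Runge admissible set, then $\Oscr(R)$ is dense in $\Ascr^1(S)$.}
\item[(R)] {\em Let $K\subset R$ be a Runge compact set, $D\subset R$ a closed discrete set, and $m\colon D\to\N$. Every function $h$ holomorphic near $K\cup D$ is the uniform limit, on a neighborhood of $K$, of functions $\wt h\in\Oscr(R)$ such that $\wt h-h$ vanishes to order at least $m(p)$ at each $p\in D$.}
\end{enumerate}
Statement (M) is Mergelyan's theorem; see \cite[Theorem 16]{FFW} or \cite[Theorem 1.12.11]{AFLbook}. Statement (R) combines the theorems of Weierstrass, Mittag-Leffler, and Runge \cite[\S\S25--26]{Forster}. Indeed, take $w\in\Oscr(R)$ with divisor $m$ and $h_0\in\Oscr(R)$ with the required jets, and approximate $(h-h_0)/w$ near $K$.

\section{Mergelyan approximation with an almost proper component}\label{sec:Mergelyan}

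In this section $R$ is an open Riemann surface and $S\subset R$ is a Runge admissible set. We use Bishop's notion in the following form.

\begin{definition}\label{def:ap}
A function $u\in\Oscr(R)$ is {\em almost proper} if $R$ has an exhaustion by nonempty Runge compact sets $M_k\subset\mathring M_{k+1}$ $(k\in\N)$ such that $|u|>k$ on $bM_k$.
\end{definition}

Such a function is nonconstant. The next lemma will provide many of them.

\begin{lemma}\label{lem:large}
Let $K\subset R$ be a Runge compact set and $\Gamma\subset R\setminus K$ a finite union of smooth closed curves. There are $g_N\in\Oscr(R)$ with $\|g_N\|_K\to0$ and $\min_\Gamma|g_N|\to\infty$.
\end{lemma}

\begin{proof}
Since $K$ is Runge and $\Gamma$ is compact, there are $h_1,\ldots,h_m\in\Oscr(R)$ such that $\mu=\max_i|h_i|$ satisfies $\mu\le1/2$ on $K$ and $\mu\ge2$ on $\Gamma$. We take $g_N=\sum_i c_ih_i^N$, with $c$ in the unit polydisc $\D^m$ to be chosen. Then $\|g_N\|_K\le m2^{-N}$.

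On $\Gamma$, the function $\phi_c=\sum_i c_i(h_i/\mu)^N$ has Lipschitz constant $O(N)$, uniformly in $c$. Divide $\Gamma$ into $O(N^3)$ arcs on each of which every $\phi_c$ oscillates by at most $N^{-2}$, and mark a point on each arc. At a marked point $p$, some $h_i/\mu$ has modulus one. When the other coefficients are fixed, the inequality $|\phi_c(p)|<2N^{-2}$ therefore confines $c_i$ to a disc of radius $2N^{-2}$. So this inequality holds on a fraction at most $4N^{-4}$ of the volume of $\D^m$. For large $N$ we can thus choose $c$ such that it fails at all marked points. Then $|g_N|=\mu^N|\phi_c|\ge 2^NN^{-2}$ on $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:ap}
Let $\Lambda\colon\Ascr^1(S)\to\C^\ell$ be a continuous linear map. Every $h\in\Ascr^1(S)$ is a $\Cscr^1(S)$-limit of almost proper functions $u\in\Oscr(R)$ with $\Lambda u=\Lambda h$.
\end{lemma}

\begin{proof}
By (M), $\Lambda(\Oscr(R))$ is a dense subspace of the finite dimensional space $\operatorname{im}\Lambda$, and hence equals it. Choose a linear right inverse $s\colon\operatorname{im}\Lambda\to\Oscr(R)$ of $\Lambda$. If $h_\nu\in\Oscr(R)$ tend to $h$ in $\Ascr^1(S)$, then so do the functions $h_\nu+s\Lambda(h-h_\nu)$, and these belong to
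\[
	\Xscr=\{u\in\Oscr(R):\Lambda u=\Lambda h\}.
\]
It remains to show that almost proper functions are dense in this closed subset of $\Oscr(R)$.

Exhaust $R$ by smoothly bounded compact Runge domains $L_m\subset\mathring L_{m+1}$ with $S\subset\mathring L_0$. For $k\ge1$ consider the open set
\[
	U_k=\{u\in\Xscr:\ |u|>k\text{ on $bL_m$ for some $m\ge k$}\}.
\]
Given $u\in\Xscr$ and $m\ge k$, apply Lemma \ref{lem:large} to $L_{m-1}$ and $bL_m$. Then $\Lambda g_N\to0$, so $s\Lambda g_N\to0$ in $\Oscr(R)$. Hence the functions $u+g_N-s\Lambda g_N$ lie in $U_k$ for large $N$ and tend to $u$ uniformly on $L_{m-1}$. As $m$ can be arbitrarily large, $U_k$ is dense in $\Xscr$. By Baire's theorem, so is $\bigcap_kU_k$. Each function in this intersection satisfies Definition \ref{def:ap} with a subsequence of $(L_m)$.
\end{proof}

\begin{lemma}\label{lem:Mergelyan}
Every generalized Legendrian curve $f\colon S\to\C^{2n+1}$ is a $\Cscr^1(S)$-limit of holomorphic Legendrian curves, defined near $S$, whose $y_1$-components are restrictions of almost proper functions on $R$.
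\end{lemma}

\begin{proof}
Write $f=(x_1,y_1,\ldots,x_n,y_n,z)$, and let $C_1,\ldots,C_\ell$ be piecewise smooth loops in $S$ generating $H_1(S;\Z)$. The period vector
\[
	\Big(\int_{C_i}\sum_{j=1}^n x_j\,dy_j\Big)_{i=1,\ldots,\ell}
\]
vanishes, since the integrand is $-dz$. When all but one of the $2n$ functions $x_j,y_j$ are fixed, this vector is a continuous affine function of the remaining one. By Lemma \ref{lem:ap} we can therefore replace these functions, one after another, by arbitrarily close almost proper functions $\wt x_j,\wt y_j\in\Oscr(R)$, keeping the periods zero at every step.

The form $-\sum\wt x_jd\wt y_j$ is then exact on a neighborhood of $S$ that deformation retracts onto $S$. Let $\wt z$ be a primitive which agrees with $z$ at one point of each component of $S$. Integration along paths of bounded length in $S$ shows that $\wt z$ is $\Cscr^1(S)$-close to $z$.
\end{proof}

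From now on the component $y_1$ stays fixed.

\begin{lemma}\label{lem:Runge}
Let $u\in\Oscr(R)$ be nonconstant, and let $f$ be a holomorphic Legendrian curve with $y_1=u$, defined near a Runge compact set $K\subset R$. Then $f$ is the uniform limit, on a neighborhood of $K$, of holomorphic Legendrian curves $R\to\C^{2n+1}$ with $y_1=u$.
\end{lemma}

\begin{proof}
Let $D$ be the zero set of $du$. Shrink the domain of $f$, and define $f=(0,u,0,\ldots,0)$ near the closed set $D\setminus K$. Near $K\cup D$ we then have
\[
	\beta:=dz+\sum_{j\ge2}x_j\,dy_j=-x_1\,du .
\]
Apply (R), with $m(p)=1+\operatorname{ord}_p du$, to $z$ and to $x_j,y_j$ for $j\ge2$. Let $\wt\beta$ be the form on $R$ built in the same way from the approximating functions. At each point of $D$ the difference $\wt\beta-\beta$, and hence $\wt\beta$, vanishes at least to the order of $du$. So $\wt x_1=-\wt\beta/du$ is holomorphic on $R$. Together with $u$ and the approximating functions, it forms a Legendrian curve. Near $K$, the functions $\wt x_1$ converge to $x_1$ locally uniformly off $D$, and also across $D$ by the maximum principle.
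\end{proof}

\begin{lemma}\label{lem:position}
The approximating curves in Lemma \ref{lem:Runge} can be chosen to be injective immersions of $R$.
\end{lemma}

\begin{proof}
We may assume that $f$ is defined on $R$. Put $w=(x_1,z)\colon R\to\C^2$. The curve stays Legendrian if we add to $w$ any element of the Fr\'echet space
\[
	V=\{v=(a,b)\in\Oscr(R)^2: db+a\,du=0\}.
\]
By Baire's theorem, it suffices to find countably many open dense conditions on $v\in V$ which make $(u,w+v)$ an injective immersion. By Lemma \ref{lem:Runge} with $n=1$, every solution of $db+a\,du=0$ near a finite set can be approximated there by elements of $V$.

Let $p$ be one of the countably many zeros of $du$. There is a local solution with $da(p)\ne0$, and hence a global one. So the condition $d(x_1+a)(p)\neq0$ is open and dense in $V$. These conditions give an immersion.

For injectivity, write $\delta v(p,q)=v(p)-v(q)$. We need $\delta(w+v)$ to have no zeros on
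\[
	\Sigma=\{(p,q)\in R\times R: p\ne q,\ u(p)=u(q)\},
\]
which is a complex curve, possibly singular or empty. Fix $(p,q)\in\Sigma$. Approximate the two solutions that equal $(1,-u)$ and $(0,1)$ near $p$ and vanish near $q$. This gives $v_1,v_2\in V$ such that the $2\times2$ matrix $A=(\delta v_1,\delta v_2)$ is invertible on a compact neighborhood $Q$ of $(p,q)$ in $\Sigma$. The condition that $\delta(w+v)$ have no zeros on $Q$ is open in $V$. It is also dense. Indeed, $\delta(w+v+t_1v_1+t_2v_2)$ has a zero on $Q$ only if $(t_1,t_2)$ lies in the image of $Q$ under the holomorphic map $-A^{-1}\delta(w+v)$, and this image has measure zero in $\C^2$ because $\Sigma$ is a curve. Countably many such sets $Q$ cover $\Sigma$.
\end{proof}

\section{Proper Legendrian embeddings}\label{sec:proper}

Of two distinct indices in $\{1,\ldots,2n+1\}$, at least one is at most $2n$. Theorem \ref{th:main} is therefore contained in the following result.

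\begin{theorem}\label{th:proper}
Let $S$ be a Runge admissible set in an open Riemann surface $R$, and let $\sigma\in\{1,\ldots,2n\}$. Every generalized Legendrian curve $f\colon S\to\C^{2n+1}$ is a $\Cscr^1(S)$-limit of holomorphic Legendrian embeddings $F\colon R\hra\C^{2n+1}$ such that $(F_\sigma,F_\varsigma)\colon R\to\C^2$ is proper for every $\varsigma\ne\sigma$.
\end{theorem}

\begin{proof}
It suffices to approximate $f$ by injective Legendrian immersions $F$ of $R$ such that
\begin{equation}\label{eq:goal}
	(y_1,h)\circ F\colon R\to\C^2\quad\text{is proper for every $h\in\Hscr$.}
\end{equation}
Indeed, such an $F$ is proper, hence an embedding. After permuting the pairs $(x_j,y_j)$, the $\sigma$-th coordinate is $y_1$ or $x_1$. In the first case \eqref{eq:goal} gives the theorem. In the second case, approximate $\Psi\circ f$ by such an $F$ and take $\Psi^{-1}\circ F$. By \eqref{eq:Psi}, its first component is $y_1\circ F$, and the others have the form $\pm h\circ F$ with $h\in\Hscr$.

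By Lemmas \ref{lem:Mergelyan}--\ref{lem:position}, we may assume that $f$ is an injective Legendrian immersion of $R$ whose $y_1$-component $u$ is almost proper. With $M_k$ as in Definition \ref{def:ap}, put
\[
	P_k=M_k\cap\{|u|\le k\},\qquad E_k=(M_{k+1}\setminus\mathring M_k)\cap\{|u|\le k\}.
\]
These compact sets are disjoint, because $|u|>k$ on $bM_k$. Their union $M_{k+1}\cap\{|u|\le k\}$ is Runge and lies in $P_{k+1}$. Moreover, $P_k\subset\mathring P_{k+1}$ and $\bigcup_kP_k=R$.

Choose $k_0$ with $S\subset\mathring P_{k_0}$, put $f_{k_0}=f$, and take any $\epsilon_{k_0}>0$. For $k\ge k_0$ we construct Legendrian curves $f_{k+1}\colon R\to\C^{2n+1}$ with $y_1=u$, and numbers $0<\epsilon_{k+1}<\epsilon_k/2$, with the following properties.
\begin{enumerate}
\item[(i$_k$)] $\|f_{k+1}-f_k\|_{P_k}<\epsilon_k$.
\item[(ii$_k$)] Every holomorphic map $F\colon R\to\C^{2n+1}$ with $\|F-f_{k+1}\|_{P_{k+1}}<2\epsilon_{k+1}$ is an injective immersion on $P_k$ and satisfies $|h\circ F|>k$ on $E_k$ for all $h\in\Hscr$.
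\end{enumerate}
Given $f_k$, use \eqref{eq:Tt} to choose $t$ such that $|h\circ T_t\circ f_k|>k$ on $E_k$ for all $h\in\Hscr$. The map equal to $f_k$ near $P_k$ and to $T_t\circ f_k$ near $E_k$ is Legendrian and has $y_1=u$. By Lemmas \ref{lem:Runge} and \ref{lem:position}, we can approximate it on $P_k\cup E_k$ by an injective Legendrian immersion $f_{k+1}$ of $R$ with $y_1=u$, so closely that (i$_k$) holds and $|h\circ f_{k+1}|>k$ on $E_k$ for all $h\in\Hscr$. Being an injective immersion on a compact set is stable under small $\Cscr^1$ perturbations on a neighborhood. Hence the Cauchy estimates give (ii$_k$) for small $\epsilon_{k+1}$.

The sequence $f_k$ converges locally uniformly to a Legendrian curve $F$ with $y_1=u$, and $\|F-f_k\|_{P_k}<2\epsilon_k$ for all $k\ge k_0$. In particular, $F$ is as close to $f$ in $\Cscr^1(S)$ as we wish if $\epsilon_{k_0}$ is small. By the conditions (ii$_k$), $F$ is an injective immersion and
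\[
	\max\{|u|,|h\circ F|\}>k\quad\text{on $M_{k+1}\setminus\mathring M_k$}\qquad(k\ge k_0,\ h\in\Hscr).
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Complete Legendrian curves with Jordan boundaries}\label{sec:Jordan}

We turn to Theorem \ref{th:Jordan}, beginning with a construction on the unit disc $\D$. Let $\T=b\D$.

\begin{lemma}\label{lem:disc}
For every $k\in\N$ there is a polynomial map $G_k\colon\C\to\C^2$ with $G_k(0)=0$ and the following properties.
\begin{enumerate}[\rm (a)]
\item $|G_k|^2=k$ on $\T$.
\item The image under $G_k$ of every radius of $\D$ has length less than $2k$.
\item There are $k$ disjoint annuli $\{r\le|\zeta|\le s\}$, with $0<r<s<1$, on each of which $(s-r)|G_k'|>1/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $G_1=(\zeta,0)$ with the annulus $\{1/4\le|\zeta|\le3/4\}$. Given $G_k=(P,Q)$, put
\[
	J(\zeta)=k^{-1/2}\Big(-\overline{Q(1/\bar\zeta)},\ \overline{P(1/\bar\zeta)}\Big),\qquad
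	G_{k+1}=G_k+\zeta^NJ .
\]
Since $J$ is a Laurent polynomial, $\zeta^NJ$ is a polynomial vanishing at $0$ for large $N$. On $\T$, $J$ is a unit vector Hermitian orthogonal to $G_k$, which gives (a).

As $N\to\infty$, the derivative $(\zeta^NJ)'=N\zeta^{N-1}J+\zeta^NJ'$ tends to zero locally uniformly in $\D$. As $|J|<3/2$ near $\T$, the integral of its norm along any radius is at most $3/2+o(1)$. So for large $N$ we get (b), and the inequalities on the $k$ old annuli persist. On the new annulus $1-\frac1{2N}\le|\zeta|\le1-\frac1{4N}$ we have $|\zeta|^{N-1}\ge1/2$ and $|J|=1+O(1/N)$. Hence $|G_{k+1}'|\ge N/2-O(1)>N/3$ there, and (c) follows.
\end{proof}

Let $M$ be a compact bordered Riemann surface. By Ahlfors' theorem \cite{Ahlfors}, there is a nonconstant continuous function $g$ on $M$, holomorphic on $\mathring M$, with $|g|=1$ on $bM$. It extends by reflection to a neighborhood $R$ of $M$ in the double of $M$. We choose $R$ to be $M$ with thin open collars attached, so that $M$ is Runge in $R$ and is a deformation retract of it. We have $|g|<1$ on $\mathring M$, and $dg\ne0$ on $bM$ by the Hopf lemma.

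Fix a Hermitian metric on $R$ and a point $p_0\in\mathring M$. By a {\em divergent path} we mean a piecewise smooth path $[0,1)\to\mathring M$ that starts at $p_0$ and eventually leaves every compact subset of $\mathring M$. An immersion of $\mathring M$ is complete if the image of every divergent path has infinite length.

\begin{lemma}\label{lem:long}
Let $f\colon R\to\C^{2n+1}$ be a holomorphic Legendrian curve with nonconstant $y_1$, and let $\epsilon,\lambda>0$. There are a holomorphic Legendrian curve $\wt f\colon R\to\C^{2n+1}$ and a compact set $L\subset\mathring M$ such that $\|\wt f-f\|_M<\epsilon$, $d\wt f$ has no zeros on $L$, and $\int_{\gamma\cap L}|d\wt f|>\lambda$ for every divergent path $\gamma$.
\end{lemma}

\begin{proof}
We change only $x=x_1$, $y=y_1$, and $z$. Fix $k$ so large that
\begin{equation}\label{eq:k}
	(1+\|x\|_M)k^{-3/8}+2k^{-1/4}<\epsilon\quad\text{and}\quad k^{1/8}>24\lambda .
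\end{equation}
Put $(X,Y)=k^{-7/8}G_k$ and $Z=-\int_0X\,dY$. By (a) and (b),
\begin{equation}\label{eq:small}
	|(X,Y)|\le k^{-3/8}\quad\text{and}\quad |Z|\le2k^{-1/4}\quad\text{on $\overline\D$}.
\end{equation}
The Legendrian curves $(X_N,Y_N,Z_N)=(X,Y,Z)\circ g^N$ satisfy the same bounds on $M$. As $N\to\infty$, they tend to zero locally uniformly in $\mathring M$. For $a\in\Oscr(R)$ set
\begin{gather*}
	\wt x=x+a+X_N,\qquad \wt y=y+Y_N,\qquad \wt z=z+Z_N-(x+a)Y_N-\int_{p_0}\omega_N,\\
	\text{where}\quad \omega_N=(a+X_N)\,dy-Y_N\,d(x+a).
\end{gather*}
Expanding gives $d\wt z+\wt x\,d\wt y=dz+x\,dy$. So these formulas define a Legendrian curve $\wt f$ whenever $\omega_N$ is exact.

Let $C_1,\ldots,C_\ell\subset\mathring M$ be loops forming a basis of $H_1(R;\Z)$. The map $a\mapsto(\int_{C_i}a\,dy)_i$ sends $\Oscr(R)$ onto $\C^\ell$. Indeed, by the Behnke--Stein theorem \cite[\S28]{Forster} there is a holomorphic $1$-form $\theta$ on $R$ with any prescribed periods, and (R) gives $h\in\Oscr(R)$ such that $(\theta-dh)/dy$ is holomorphic. Choose a subspace $W\subset\Oscr(R)$ on which this map is an isomorphism. For $a\in W$, exactness of $\omega_N$ is the linear system
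\[
	\int_{C_i}(a\,dy-Y_N\,da)=\int_{C_i}(Y_N\,dx-X_N\,dy),\qquad i=1,\ldots,\ell .
\]
Its matrix tends to an invertible one and its right side tends to zero. For large $N$ it thus has a solution $a=a_N$, and $a_N\to0$. With this choice, the forms $\omega_N$ are uniformly bounded on $M$ and tend to zero locally uniformly in $\mathring M$. Their primitives $\int_{p_0}\omega_N$ are therefore equicontinuous on $M$ and tend to zero on $\mathring M$, hence uniformly on $M$. Now \eqref{eq:k} and \eqref{eq:small} give $\|\wt f-f\|_M<\epsilon$ for large $N$.

Let $L\subset\mathring M$ be the preimage under $g^N|_M$ of the union of the annuli in (c). On $L$ the function $|g|^N$ has a positive lower bound independent of $N$. For large $N$, therefore, $L$ lies in a fixed collar of $bM$ where $|dg|$ is bounded away from zero. By (c) and the chain rule, $|d(X_N,Y_N)|\ge cN$ on $L$, with $c>0$ independent of $N$. Since $d(x+a_N)$ and $dy$ stay bounded, for large $N$ we get
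\[
	|d\wt f|\ge\tfrac12|d(X_N,Y_N)|>0\quad\text{on $L$}.
\]
Also $g^N(p_0)\to0$. So for large $N$, the image under $g^N$ of every divergent path $\gamma$ crosses all $k$ annuli. By (c) and \eqref{eq:k}, $\int_{\gamma\cap L}|d\wt f|\ge\frac12\,k^{-7/8}\,\frac{k}{12}>\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Jordan}]
Let $\Xscr_0$ consist of the restrictions to $M$ of the injective holomorphic Legendrian immersions of $R$ with nonconstant $y_1$. Let $\Xscr$ be its closure in the uniform norm on $M$. The elements of $\Xscr$ are continuous on $M$, and holomorphic and Legendrian on $\mathring M$. By Lemmas \ref{lem:Mergelyan}--\ref{lem:position}, $\Xscr$ contains every Legendrian curve of class $\Ascr^1(M)$.

Let $U_k$ be the set of those $F\in\Xscr$ for which $F(p)\ne F(q)$ when $\operatorname{dist}(p,q)\ge1/k$, and $dF(p)\neq0$ when $\operatorname{dist}(p,bM)\ge1/k$. It is open, and it is dense since it contains $\Xscr_0$.

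Let $V_k$ be the interior of the set of those $F\in\Xscr$ for which the image of every divergent path has length greater than $k$. Apply Lemma \ref{lem:long}, with $\lambda=2k$, to an element of $\Xscr_0$. By the Cauchy estimates, every $F\in\Xscr$ close to $\wt f|_M$ satisfies $|dF|\ge\frac12|d\wt f|$ on $L$. Thus $\wt f|_M\in V_k$, and $V_k$ is dense.

By Baire's theorem, $\bigcap_k(U_k\cap V_k)$ is dense in $\Xscr$. Its elements are injective on the compact set $M$ and are complete immersions of $\mathring M$, so they have all the required properties.
\end{proof}

\end{document}
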